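\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\psp}{\vspace{0.3cm}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\lmd}{\lambda}
\newcommand{\ptl}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}{\LARGE \bf Simple Linear Hamiltonian Superoperators}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\LARGE \bf and the Structure of NX-Bialgebras}\end{center}

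\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small Xu proved that a fifth-order matrix differential operator of a prescribed shape in odd supervariables is Hamiltonian exactly when its coefficients define an NX-bialgebra with an invariant form. We remove the restriction on the shape and, in the simple case, solve the resulting identities. Namely, we classify the complex simple linear Hamiltonian superoperators in finitely many supervariables, of any order, either type and any parities, and we determine their constant terms. Equivalently, we classify the finite simple $N=1$ supersymmetric Lie conformal algebras and their central extensions. The list contains a new series whose supersymmetry is an outer derivation. For real odd supervariables only three families remain, and every operator of type 0 is solvable. With no assumption of finiteness or simplicity, we prove that an NX-bialgebra is a Novikov-Poisson algebra modulo an ideal of cube zero, and that a fermionic Novikov algebra is right nilpotent.}

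\section{Introduction}

Gel'fand and Dorfman [GD] and Balinskii and Novikov [BN] showed that homogeneous first-order Hamiltonian operators with linear coefficients are governed by what are now called Novikov algebras. A correspondence of this kind becomes a classification when its identities are solved. Zel'manov [Z] solved them for finite-dimensional simple Novikov algebras. D'Andrea and Kac [DK] treated the simple linear operators of all orders, in the language of conformal algebras.

For supervariables, the correspondence was found by Xu [X1]. It was extended to higher orders in [X1, Section 5] and [X2], and it is now part of the theory of supersymmetric conformal algebras and Poisson vertex algebras of Heluani and Kac [HK] and Carpentier and Suh [CS]. These works translate the Hamiltonian property into identities. The aim of this paper is to solve the identities.

The closest earlier result is the classification of finite simple Lie conformal superalgebras by Fattori and Kac [FK], which we use. It does not involve the supersymmetry. We shall see that the conformal superalgebra of a simple superoperator need not be simple, and that a simple conformal superalgebra can have no, one or two supersymmetries up to automorphism. To our knowledge, the supersymmetric classification has not been given before.

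We now recall Xu's theorem and state our results. The ground field $\F$ is $\R$ or $\C$. A homogeneous element in an exponent of $-1$ stands for its parity. We denote by $D$ the odd derivation with $D^2=\ptl$, and write $u'=D(u)$.

A {\it Novikov algebra} $(V,\circ)$ is defined by the identities
$$(x\circ y)\circ z=(x\circ z)\circ y,\quad (x\circ y)\circ z-x\circ (y\circ z)=(y\circ x)\circ z-y\circ (x\circ z).\eqno(1.1)$$
A minus sign in the first identity gives the definition of a {\it fermionic Novikov algebra}. An {\it NX-bialgebra} is a Novikov algebra with a second product $\times$, commutative but not necessarily associative, such that
$$(x\times y)\circ z=x\times (y\circ z),\eqno(1.2)$$
$$x\circ (y\times z)=(x\circ y)\times z+y\times (x\circ z)-(x\times y)\times z-y\times (x\times z).\eqno(1.3)$$
(The further identity (1.15) of [X1] follows from these; see Section 6.) Let $V$ be the span of odd supervariables $\Phi_\al$, $\al\in I$. Theorem 3.1 of [X1] says that the operator of type 1
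$$H_{\al,\be}=\langle\Phi_\al,\Phi_\be\rangle D^5+(\Phi_\al\cdot\Phi_\be)D^2+(\Phi_\al\times\Phi_\be)'D+(\Phi_\al\circ\Phi_\be)''\eqno(1.4)$$
is Hamiltonian if and only if $(V,\circ,\times)$ is an NX-bialgebra, $x\cdot y=x\circ y+y\circ x-x\times y$, and the form is symmetric with $\langle x\circ y,z\rangle=\langle x,y\circ z\rangle=2\langle x\times y,z\rangle$. Theorem 4.1 of [X1] relates certain first-order operators of type 0 to fermionic Novikov algebras in the same way.

We consider all {\it affine} operators, that is, those whose coefficients are linear combinations of $1$ and the $D^n(\Phi_\al)$. The order is arbitrary, no homogeneity is assumed, and each $\Phi_\al$ may be even or odd. The linear part of such a Hamiltonian operator makes the span $\cR$ of the $D^n(\Phi_\al)$ a Lie conformal superalgebra. The operator is {\it simple} if $\cR$ is nonabelian and has no $D$-stable ideals other than $0$ and $\cR$. Two operators are {\it equivalent} if they differ by an invertible substitution $\Phi_\al\mapsto\sum_\be p_{\al,\be}(D)\Phi_\be$ with constant coefficients that preserves parity.

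Our main theorem (Theorem 3.3) is that the complex simple linear Hamiltonian superoperators of a given type in finitely many supervariables correspond, up to equivalence, to the members of the following list:
$$\begin{array}{c}S[\theta],\qquad W_N\;(N\geq 2),\qquad S_N\;(N\geq 2),\qquad S_N^{\sharp}\;(N\geq 3\mbox{ odd}),\\[1mm] K_N\;(N\geq 1,\;N\neq 4),\qquad K_4',\qquad CK_6.\end{array}\eqno(1.5)$$
Here $S$ runs through the finite simple Lie conformal superalgebras, and $\theta$ is an odd variable. The series $S_N^{\sharp}$ appears to be new. It has the same underlying conformal superalgebra as $S_N$, but a different supersymmetry. Theorem 4.3 determines the constant terms that can be added to each member. They include an exceptional one for $K_6[\theta]$.

In Section 5 we return to the setting of [X1], where $\F=\R$ and all supervariables are odd. For finite $I$ we prove that every simple affine Hamiltonian superoperator, of any order, is equivalent to one of
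$$H_{\al,\be}=\langle\Phi_\al,\Phi_\be\rangle D+[\Phi_\be,\Phi_\al],\eqno(1.6)$$
$$H_{\al,\be}=2(\Phi_\al*\Phi_\be)D^2+(\Phi_\al*\Phi_\be)'',\eqno(1.7)$$
$$H_{\al,\be}=\tau(\Phi_\al*\Phi_\be)D^5+3(\Phi_\al*\Phi_\be)D^2+(\Phi_\al*\Phi_\be)'D+2(\Phi_\al*\Phi_\be)''.\eqno(1.8)$$
In (1.6), $V$ is a real simple Lie algebra with an invariant symmetric form, possibly zero. In (1.7) and (1.8), $(V,*)$ is the field $\R$ or $\C$, and $\tau:V\to\R$ is any linear map. Thus, apart from the supercurrents (1.6), the shape (1.4) is a consequence of simplicity. We also prove that the operators of type 0, which were left open in [X1, Remark 5.4], always give solvable superalgebras.

In Section 6 the index set is arbitrary. Xu's examples of NX-bialgebras are the unital Novikov-Poisson algebras with $1\circ 1=2$. We prove a converse: every NX-bialgebra is a Novikov-Poisson algebra modulo an ideal of cube zero, and every simple one with $\times\neq 0$ is among Xu's examples. We also show that any product of five right multiplications vanishes in a fermionic Novikov algebra. Section 2 contains the preliminaries and a first reduction.

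\section{Superoperators and Conformal Superalgebras}

In this section, we express the Hamiltonian property in terms of $\lmd$-brackets and reduce the classification to a question about simple conformal superalgebras.

A {\it conformal superalgebra} (always of Lie type) is a $\mathbb{Z}_2$-graded $\F[\ptl]$-module $\cR$ with a bracket $[a_\lmd b]\in\cR[\lmd]$ satisfying
$$[\ptl a_\lmd b]=-\lmd[a_\lmd b],\qquad [a_\lmd\ptl b]=(\ptl+\lmd)[a_\lmd b],\eqno(2.1)$$
$$[b_\lmd a]=-(-1)^{ab}[a_{-\lmd-\ptl}b],\quad [a_\lmd[b_\mu c]]=[[a_\lmd b]_{\lmd+\mu}c]+(-1)^{ab}[b_\mu[a_\lmd c]].\eqno(2.2)$$
It is {\it finite} if it is finitely generated over $\F[\ptl]$. Ideals are graded. The maps $a_{(0)}=[a_\lmd\,\cdot\,]|_{\lmd=0}$ are the {\it inner} derivations, and $(\ptl a)_{(0)}=0$.

A {\it $D$-algebra} is a conformal superalgebra with an odd derivation $D$ such that $D^2=\ptl$. This is the same as an $N_K=1$ SUSY Lie conformal algebra [HK]. We call it {\it $D$-simple} if it is nonabelian and has no nonzero proper $D$-stable ideal.

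Let $H_{\al,\be}=\sum_l h^l_{\al,\be}D^l$ be an affine operator of {\it type} $\iota\in\{0,1\}$. This means that $h^l_{\al,\be}$ has the parity of $\Phi_\al\Phi_\be$ shifted by $\iota+l$. Set $\cR=\bigoplus_{\al\in I}\F[D]\Phi_\al$. We give $\cR\oplus\F 1$ its natural parity if $\iota=1$ and the opposite parity if $\iota=0$. Define
$$[{\Phi_\be}\,{}_\lmd\,\Phi_\al]=\sum_m h^{2m+1}_{\al,\be}\lmd^m,\qquad [{\Phi_\be'}\,{}_\lmd\,\Phi_\al]=(-1)^{\iota+1}\sum_m h^{2m}_{\al,\be}\lmd^m.\eqno(2.3)$$
There is a unique extension to a bracket on $\cR\oplus\F 1$ such that (2.1) holds, $D$ is a derivation and $1$ is central. The next lemma is known in several forms ([X1, Section 5], [X2], [HK], [CS]). We recall the argument in order to match the signs.
\psp

{\bf Lemma 2.1}. {\it The operator $H$ is Hamiltonian if and only if the bracket (2.3) satisfies (2.2).}
\psp

{\it Proof.} Let all $\Phi_\al$ be odd. For an affine operator, the conditions of [X1, Theorem 2.3] are the skew-symmetry and the Jacobi identity of the bracket
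$$\Big\{\int\Phi_\be u,\int\Phi_\al v\Big\}=\int (H_{\al,\be}u)v.$$
Here $u,v$ are test superfunctions, and the superspace integral $\int f$ is the class of $D(f)$ modulo the image of $\ptl$. On the other hand, (2.2) is equivalent to the same two identities for the bracket
$$[au,bv]=(-1)^{ub}([a_\ptl b]u)v$$
modulo the image of $\ptl$, where the $\ptl$ replacing $\lmd$ acts on $u$. For $\iota=1$, formula (2.3) and the derivation property give
$$[D(\Phi_\be u),D(\Phi_\al v)]=D((H_{\al,\be}u)v).$$
For $\iota=0$ the same holds up to an overall sign, by the parity change and the rule $H^1=-H^0$ of [X1, (2.31)]. Finally $D(\Phi_\be u)=\Phi_\be'u\pm\Phi_\be u'$, and the values of $u$ and $u'$ on the even line are independent. So these expressions give all linear functionals of the component fields, and the two brackets are the same. $\qquad\Box$
\psp

Even supervariables do not occur in [X1]. When they are present, we fix the signs in $H$ by taking the criterion of Lemma 2.1 as the definition. For type 1 this is the notion of [CS], up to sign conventions.

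Thus equivalence classes of linear Hamiltonian superoperators of a given type correspond to isomorphism classes of $D$-algebras that have a homogeneous basis over $\F[D]$. Every finite $D$-simple algebra has such a basis. Indeed, its torsion is central [DK] and $D$-stable, hence zero. In a graded free $\F[D]$-module of rank one the generator is unique up to a scalar, so it is homogeneous. The general case follows by induction, on factoring out the saturation of the submodule generated by a homogeneous element.

For a conformal superalgebra $S$, let $S[\theta]=S\oplus\theta S$, where $\theta$ is odd and
$$[\theta a_\lmd b]=\theta[a_\lmd b],\qquad [\theta a_\lmd\theta b]=0,\qquad D(a+\theta b)=b+\theta\ptl a.\eqno(2.4)$$
This is a $D$-algebra, the usual supersymmetric extension of $S$ (cf. [SY]). The following argument is a short case of the method used for differentiably simple algebras in [B] and [FKR].
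\psp

{\bf Lemma 2.2}. {\it A finite $D$-algebra $\cR$ is $D$-simple if and only if either $\cR$ is simple as a conformal superalgebra, or $\cR\cong S[\theta]$ with $S$ simple. In the second case $S$ is determined by $\cR$.}
\psp

{\it Proof.} Let $\cR$ be $D$-simple. Then $\cR$ is perfect. Choose a maximal ideal $\cN$, and let $\pi:\cR\to S=\cR/\cN$ be the projection. The algebra $S$ is simple, so we may assume $\cN\neq 0$. The map
$$\varphi:\cR\to S[\theta],\qquad \varphi(a)=\pi(a)+\theta\pi(Da),$$
is a nonzero homomorphism commuting with $D$. Hence it is injective. Since $D$ is a derivation, $\pi(D\cN)$ is an ideal of $S$. It is nonzero because $\cN$ is not $D$-stable. Therefore $\varphi(\cN)=\theta S$, and $\varphi$ is onto.

Conversely, let $S$ be simple. A nonzero $D$-stable ideal of $S[\theta]$ is not contained in $\theta S$, so it projects onto $S$. Bracketing with $\theta S$ shows that it contains $\theta S$, and then it contains $D(\theta S)=S$. Finally, $\theta S$ is the largest abelian ideal of $S[\theta]$, and the quotient is $S$. $\qquad\Box$

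\section{Classification of Simple Superoperators}

In this section, $\F=\C$, and we find all odd square roots of $\ptl$ among the derivations of a finite simple conformal superalgebra.

Let $\cW$ be the Lie superalgebra of formal vector fields $X=f\ptl_t+\sum_i f_i\ptl_i$ in an even variable $t$ and odd variables $\xi_1,\dots,\xi_N$, where $\ptl_i=\ptl/\ptl\xi_i$. For an even invertible function $g$, put
$$\dv X=\ptl_tf+\sum_i(-1)^{f_i}\ptl_if_i,\qquad \cS(g)=\{X\in\cW\mid \dv(gX)=0\}.\eqno(3.1)$$
Let $\cK\subset\cW$ be the contact superalgebra, which preserves the distribution spanned by the $\ptl_i-\xi_i\ptl_t$. For $N=6$, let $\cE\subset\cK$ be the exceptional subalgebra $E(1,6)$.

Set $\deg t=2$ and $\deg\xi_i=1$. Then $\cW,\cK,\cE$ are graded, the parity is the degree modulo 2, and $\ad\ptl_t$ is surjective on each of them. The space $\cK_{-1}$ is spanned by the $\ptl_i+\xi_i\ptl_t$, the space $\cK_0$ contains $\mathfrak{so}_N$, and $\cE$ agrees with $\cK$ in degrees $\leq 0$.

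Let $\fw\subset\cW$ be the finite-dimensional subalgebra of fields independent of $t$, and let $W_N=\C[\ptl]\otimes\fw$. For $a=p(\ptl)X$ set
$$a(\lmd)=p(-\lmd)e^{-\lmd t}X\in\cW[[\lmd]].\eqno(3.2)$$
The bracket of $W_N$ is determined by $[a(\lmd),b(\mu)]=[a_\lmd b](\lmd+\mu)$. Under (3.2), $\ptl$ becomes $\ad\ptl_t$ and $a_{(0)}$ becomes $\ad a(0)$. Formal changes of variables that commute with $\ptl_t$ act on $W_N$ by automorphisms. For $\cL=\cW,\cS(g),\cK$ or $\cE$, write
$$C(\cL)=\{a\in W_N\mid a(\lmd)\in\cL[[\lmd]]\}.$$
We use two published results.
\psp

(A) ([FK, Theorem 1.1 and Section 3].) A finite simple conformal superalgebra is either a current algebra $\Cur\fs=\C[\ptl]\otimes\fs$, with $\fs$ a finite-dimensional simple Lie superalgebra, or one of
$$\begin{array}{c}W_N=C(\cW),\qquad S_{N,a}=C(\cS(e^{at}))\;\;(N\geq 2,\;a\in\C),\\[1mm] \tilde S_N=C(\cS(1+\xi_1\cdots\xi_N))\;\;(N\geq 2\mbox{ even}),\\[1mm] K_N=C(\cK)\;\;(N\neq 4),\qquad K_4'=[K_4,K_4],\qquad CK_6=C(\cE).\end{array}\eqno(3.3)$$
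In each case of (3.3), formula (3.2) identifies the annihilation superalgebra modulo its center with the derived algebra $[\cL,\cL]$ of the corresponding $\cL$.
\psp

(B) ([K, Proposition 6.1], [CaK, Section 1].) Every odd continuous derivation of $[\cL,\cL]$ has the form $\ad Q$ with $Q\in\cL$.
\psp

The centralizer of $[\cL,\cL]$ in $\cW$ is zero. Indeed, a centralizing field vanishes at the origin, because the isotropy subalgebra fixes no nonzero tangent vector. It then vanishes identically, because $[\cL,\cL]$ is transitive.
\psp

{\bf Lemma 3.1}. {\it The algebra $\Cur\fs$ has no odd derivation with square $\ptl$. On an algebra in (3.3), every such derivation is $\ad Q$ for an odd $Q\in\cL\cap\fw$ with $Q^2=\ptl_t$.}
\psp

{\it Proof.} On $\Cur\fs$, write $Da=d(\ptl)a$ for $a\in\fs$, where $d(x)=\sum_k x^kd_k$. The derivation property reads
$$d(x+y)[a,b]=[d(x)a,b]+(-1)^a[a,d(y)b].$$
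The right side has no mixed monomials in $x,y$, so $d_k=0$ for $k\geq 2$. The linear terms show that $d_1$ is an odd element of the centroid of $\fs$. The centroid is $\C$, so $d_1=0$. Hence $D^2$ preserves $\fs$ and cannot equal $\ptl$.

In the other cases, $D$ induces a continuous derivation of the annihilation superalgebra and of its quotient by the center. By (A) and (B), $(Da)(\lmd)=[Q,a(\lmd)]$ for some odd $Q\in\cL$. Then $Q^2-\ptl_t$ centralizes $[\cL,\cL]$, so it is zero. In particular, $Q$ commutes with $\ptl_t$. $\qquad\Box$
\psp

Put
$$P=\ptl_1+\xi_1\ptl_t,\qquad\mbox{so that}\quad P^2=\ptl_t.\eqno(3.4)$$
For $\cL=\cW$, the next lemma is a formal version of Shander's rectification theorem [Sh]. The method of successive conjugation is the one used for even derivations in [FK].
\psp

{\bf Lemma 3.2}. {\it Let $\cL=\cW,\cK$ or $\cE$, and let $Q\in\cL$ be odd with $Q^2=\ptl_t$. Then $N\geq 1$, and $Q$ is carried to $P$ by a change of variables that commutes with $\ptl_t$ and preserves $\cL$.}
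\psp

{\it Proof.} Write $Q=Q_{-1}+Q_1+Q_3+\cdots$ with $Q_j\in\cL_j\cap\fw$. Then $Q_{-1}^2=\ptl_t$, that is,
$$Q_{-1}=\sum_i(a_i\ptl_i+b_i\xi_i\ptl_t),\qquad \sum_i a_ib_i=1.$$
The group $GL_N$ is transitive on such pairs $(a,b)$. For $\cK$ and $\cE$ we have $a=b$, and we use $SO_N$, or $\xi_1\mapsto-\xi_1$ if $N=1$. So we may assume $Q_{-1}=P$.

Let $j\geq 1$ be minimal with $Q_j\neq 0$. The component of degree $j-1$ in $Q^2=\ptl_t$ gives $[P,Q_j]=0$. Choose $Y\in\cL_{j+2}$ with $[\ptl_t,Y]=Q_j$, and put $Z=[P,Y]$. Then
$$[P,Z]=Q_j,\qquad [\ptl_t,Z]=[P,Q_j]=0.$$
Thus $Z$ is an even element of $\cL\cap\fw$ of positive degree. The change of variables $\exp Z$ removes $Q_j$ and otherwise alters only terms of higher degree. Since $\dim\fw<\infty$, finitely many such steps give $P$. $\qquad\Box$
\psp

It remains to treat $\cL=\cS(g)$. By Lemma 3.2 applied to $\cW$, we may assume $Q=P$, at the cost of replacing $g$ by another even invertible function. The conditions $\ptl_t\in\cS(g)$ and $P\in\cS(g)$ say that
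$$\ptl_tg=\ptl_1g=0.\eqno(3.5)$$
We may still multiply $g$ by a constant and change the variables $\xi_2,\dots,\xi_N$ among themselves, since this fixes $P$.

Suppose that $g=1+g_k+\cdots$, where $g_k$ has even degree $k$ with $0<k<N-1$. Each monomial $m$ of $g_k$ omits some $\xi_i$ with $i\geq 2$, and $m=\pm\dv(\xi_im\ptl_i)$. Hence $g_k$ is the divergence of an even field of degree $k$ in $\xi_2,\dots,\xi_N$. The flow of this field removes $g_k$ and otherwise alters only higher terms. We arrive at $g=1+c\,\xi_2\cdots\xi_N$. If $N$ is even, then $c=0$ by parity. If $N$ is odd, rescaling $\xi_2$ makes $c$ equal to $0$ or $1$. This leaves the two $D$-algebras
$$S_N=C(\cS(1)),\qquad S_N^\sharp=C(\cS(1+\xi_2\cdots\xi_N))\;\;(N\mbox{ odd}),\qquad D=\ad P.\eqno(3.6)$$
If we disregard $P$ and use all $N$ odd variables, the same procedure removes $\xi_2\cdots\xi_N$. So $S_N^\sharp\cong S_N$ as conformal superalgebras, and $S_N^\sharp$ is simple.

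However, they are not isomorphic as $D$-algebras. The element $a=P+\ptl(\xi_1\xi_2\ptl_2)$ lies in $S_N$ and satisfies $a_{(0)}=D$, so $D$ is inner on $S_N$. Suppose that $D=a_{(0)}$ on $S_N^\sharp$ for some $a=\sum_k\ptl^kX_k\in S_N^\sharp$. Then $X_0=P$, because the centralizer is zero. Let $h_k$ be the coefficient of $\ptl_t$ in $X_k$, and let $g=1+\xi_2\cdots\xi_N$. The Berezin integral of $\dv(g\,a(\lmd))=0$ over all the $\xi_i$ is
$$-\lmd e^{-\lmd t}\sum_k(-\lmd)^k\int gh_k\,d\xi=0.$$
This is impossible, since $\int gh_0\,d\xi=\int g\xi_1\,d\xi=\pm 1$.

The annihilation superalgebras of $W_N$ $(N\geq 1)$, $S_N$, $K_N$ $(N\geq 1,\,N\neq 4)$, $K_4'$ and $CK_6$ are pairwise nonisomorphic, except for $W_1\cong K_2$ (see [K]). Together with Lemma 2.2, the preceding discussion proves our main theorem.
\psp

{\bf Theorem 3.3}. {\it Every complex finite $D$-simple algebra is isomorphic to exactly one member of the list (1.5). Here $D$ is given by (2.4) on $S[\theta]$, and $D=\ad(\ptl_1+\xi_1\ptl_t)$ on the other members. Hence, for each of the two types, (1.5) and (2.3) give all complex simple linear Hamiltonian superoperators in finitely many supervariables, up to equivalence.}

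{\it In particular, $\Cur\fs$, the Virasoro algebra $\Vir=W_0=K_0$, $\tilde S_N$ and $S_{N,a}$ with $a\neq 0$ have no supersymmetry. Up to automorphism, $S_{N,0}$ with odd $N$ has two, and every other finite simple conformal superalgebra has one.}
\psp

For $S_{N,a}$ with $a\neq 0$, the last statement holds because $\ptl_t\notin\cS(e^{at})$. For $\tilde S_N$, note that the changes of variables in Lemma 3.2 preserve the nonvanishing of $\int g\,d\xi$, whereas (3.5) forces this integral to be zero.
\psp

{\bf Example}. The number of supervariables is half the rank over $\C[\ptl]$. It equals $(N+1)2^{N-1}$ for $W_N$, $N2^{N-1}$ for $S_N$ and $S_N^\sharp$, $2^{N-1}$ for $K_N$, 8 for $K_4'$ and 16 for $CK_6$. Thus $S_3$ and $S_3^\sharp$ are inequivalent operators in 12 supervariables whose component fields have isomorphic Poisson brackets.

\section{Constant Terms}

In this section, again over $\C$, we find the analogues of the term $\langle\Phi_\al,\Phi_\be\rangle D^5$ in (1.4) for all members of (1.5).

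A {\it cocycle} on a conformal superalgebra $\cR$ is a bilinear map $\omega_\lmd:\cR\times\cR\to\C[\lmd]$ such that
$$\omega_\lmd(a,\ptl b)=-\omega_\lmd(\ptl a,b)=\lmd\omega_\lmd(a,b),\eqno(4.1)$$
$$\begin{array}{c}\omega_\lmd(a,b)=-(-1)^{ab}\omega_{-\lmd}(b,a),\\[1mm] \omega_\lmd(a,[b_\mu c])=\omega_{\lmd+\mu}([a_\lmd b],c)+(-1)^{ab}\omega_\mu(b,[a_\lmd c]).\end{array}\eqno(4.2)$$
A linear form $f$ on $\cR/\ptl\cR$ gives the trivial cocycle $\omega^f_\lmd(a,b)=f([a_\lmd b])$. The quotient by these is the superspace $H^2(\cR)$. If $\cR$ is a $D$-algebra, then $D$ acts on cocycles by
$$(D\omega)_\lmd(a,b)=\omega_\lmd(Da,b)+(-1)^a\omega_\lmd(a,Db),$$
and we have $D^2\omega=0$ and $D\omega^f=\omega^{fD}$.

By Lemma 2.1, the constant terms that can be added to a linear Hamiltonian superoperator are the cocycles with $D\omega=0$. They are even for type 1 and odd for type 0. Translating the even supervariables by constants changes $\omega$ by an $\omega^f$ with $fD=0$. We denote by $H^2_D(\cR)$ the superspace of cocycles with $D\omega=0$, modulo the $\omega^f$ with $fD=0$.

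For a conformal superalgebra $S$, let $B(S)$ be the superspace of bilinear maps $\gm_\lmd$ that satisfy (4.1) and
$$\gm_\lmd(a,b)=(-1)^{ab}\gm_{-\lmd}(b,a),\qquad \gm_\lmd(a,[b_\mu c])=\gm_{\lmd+\mu}([a_\lmd b],c).\eqno(4.3)$$
The form on $K_6$ below corresponds to a known invariant form on the contact superalgebra of the $(1|6)$-dimensional supercircle (cf. [GLS]).
\psp

{\bf Lemma 4.1}. {\it The space $B(\Cur\fs)$ is the space of invariant supersymmetric bilinear forms on $\fs$. The space $B(K_6)$ is even and one-dimensional. For all other finite simple $S$, we have $B(S)=0$.}
\psp

{\it Proof.} On $\fs=[\fs,\fs]$, condition (4.3) forces $\gm_\lmd$ to be independent of $\lmd$. This gives the first statement.

Let $S$ be in (3.3), and let $\gm\neq 0$ be homogeneous. Its kernel is an ideal, hence zero. Below we choose $L\in S$ with $[L_\lmd L]=(\ptl+2\lmd)L$. Then $\gm_\lmd(L,\cdot)\neq 0$, and
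$$\gm_\lmd(L,[L_\mu b])=(\lmd-\mu)\gm_{\lmd+\mu}(L,b).\eqno(4.4)$$
We also note that if a nonzero rational function $p$ satisfies
$$(\lmd+\Delta\mu+c)p(\lmd)=(\lmd-\mu)p(\lmd+\mu),\eqno(4.5)$$
then $\Delta=-1$, $c=0$ and $p$ is constant. To see this, first put $\mu=\lmd$.

For $W_N$ $(N\geq 1)$, $S_{N,a}$ and $\tilde S_N$, take
$$L(\lmd)=e^{-\lmd t}\big((1-\epsilon\,\xi_1\cdots\xi_N)\ptl_t+(a-\lmd)\xi_1\ptl_1\big).$$
Here $\epsilon=1$ for $\tilde S_N$ and $\epsilon=0$ otherwise, and $a=0$ except for $S_{N,a}$. Order the monomial basis of $\fw$ by decreasing eigenvalue of $\ad\sum_i\xi_i\ptl_i$. For equal eigenvalues, put the monomials without $\ptl_t$ first. Modulo the $\C[\ptl]$-span of the earlier monomials, each monomial $X$ satisfies
$$[L_\mu X]\equiv(\ptl+\Delta\mu+ad)X,$$
where $d$ is its eigenvalue under $\ad\xi_1\ptl_1$. We have $\Delta=2-d$ if $X$ involves $\ptl_t$, and $\Delta=1-d$ otherwise. In all cases $\Delta\in\{0,1,2\}$.

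Let $F$ be the first term of this filtration of $W_N$ with $\gm_\lmd(L,S\cap F)\neq 0$, and let $X$ be its last monomial. There is a nonzero rational function $p$ such that $\gm_\lmd(L,b)=q(\lmd)p(\lmd)$ whenever $b\in S\cap F$ and $b\equiv q(\ptl)X$. Then (4.4) gives (4.5) with $\Delta\geq 0$, a contradiction.

For the contact algebras we use the description $K_N=\C[\ptl]\otimes\Lambda(\xi_1,\dots,\xi_N)$ of [FK]. For monomials $f,g$ of degrees $r,s$,
$$[f_\lmd g]=\Big(\Big(\frac r2-1\Big)\ptl+\Big(\frac{r+s}2-2\Big)\lmd\Big)fg+\frac{(-1)^r}2\sum_i\ptl_if\,\ptl_ig.\eqno(4.6)$$
Take $L=-1$. Then $[L_\mu g]=(\ptl+\Delta\mu)g$ with weight $\Delta=2-s/2$. The algebras $K_4'$ and $CK_6$ have a Virasoro element and a basis of such vectors with weights $2,3/2,1,1/2$ (see [ChK] for $CK_6$). They are therefore excluded by (4.5).

For $K_N$, (4.5) shows that $\gm_\lmd(L,\cdot)$ is a constant linear form on $\Lambda^6\C^N$ and vanishes on monomials of other degrees. By (4.3) this form is $\mathfrak{so}_N$-invariant. Hence $N=6$ and $\dim B(K_6)\leq 1$.

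Finally, put $\gm_\lmd(f,g)=\int fg\,d\xi$ on $K_6$. We check (4.3) on monomials $f,g,h$. The contributions of the last term of (4.6) agree by integration by parts. The first term contributes only if the three degrees add up to 6. It then gives
$$\Big(\Big(\frac s2-1\Big)\lmd+\Big(1-\frac r2\Big)\mu\Big)\int fgh\,d\xi$$
on both sides. $\qquad\Box$
\psp

{\bf Lemma 4.2}. {\it If $\cR$ is finite and $D$-simple, then $H^2_D(\cR)$ is the kernel of $D$ on $H^2(\cR)$. If $D$ is inner, this kernel is all of $H^2(\cR)$.}
\psp

{\it Proof.} Since $\cR$ is perfect, $\omega^f=0$ implies $f=0$. So $D\omega^f=0$ implies $fD=0$, and the map $H^2_D(\cR)\to H^2(\cR)$ is injective.

Suppose that $D\omega=\omega^f$. Applying $D$ gives $fD=0$. Define a form $g$ on $\cR/\ptl\cR$ by $g(\Phi_\al)=0$ and $g(\Phi_\al')=f(\Phi_\al)$. Then $f=gD$, and $D(\omega-\omega^g)=0$.

If $D=a_{(0)}$, then (4.2) at $\lmd=0$ gives $D\omega=\omega^f$ with $f=\omega_0(a,\cdot)$. $\qquad\Box$
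\psp

{\bf Theorem 4.3}. {\it For every finite simple conformal superalgebra $S$,
$$H^2_D(S[\theta])\cong B(S)\oplus\Pi H^2(S),$$
where $\Pi$ reverses parity and $B(S)$ is given by Lemma 4.1. For the other members $\cR$ of (1.5), $H^2_D(\cR)$ is the kernel of $D$ on $H^2(\cR)$. Its even part has dimension 1 for $K_1,K_2,K_3,W_2,S_2$, dimension 2 for $K_4'$, and is zero otherwise.}
\psp

{\it Proof.} The spaces $H^2(S)$ are computed in [FK, Section 4]. The statements about $\cR$ follow from that computation and Lemma 4.2, since $D$ is inner except on $S_N^\sharp$.

For a bilinear map $\omega$ on $S[\theta]$ satisfying (4.1), put
$$\be_\lmd(a,b)=\omega_\lmd(\theta a,b),\qquad \gm_\lmd(a,b)=(-1)^a\omega_\lmd(\theta a,\theta b).$$
The equation $D\omega=0$ is equivalent to
$$\omega_\lmd(a,\theta b)=(-1)^a\be_\lmd(a,b),\qquad \omega_\lmd(a,b)=\lmd\gm_\lmd(a,b).$$
Thus $\omega$ is determined by the pair $(\be,\gm)$. It is skew-symmetric if and only if $\be$ is skew-symmetric and $\gm$ satisfies the first equation of (4.3).

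Consider the second equation of (4.2). On $(\theta a,b,c)$ it says that $\be$ is a cocycle. On $(\theta a,b,\theta c)$ it is the second equation of (4.3). On $(a,b,c)$ it then follows from (4.3), and on $(\theta a,\theta b,\theta c)$ it is empty. The cocycles $\omega^f$ with $fD=0$ correspond to the pairs with $\be$ trivial and $\gm=0$. Lastly, $\gm$ has the parity of $\omega$, and $\be$ has the opposite parity. $\qquad\Box$
\psp

{\bf Example}. The operator of type 1 attached to $K_6[\theta]$ has 64 supervariables. It admits a nontrivial constant term, although $K_6$ has no nontrivial central extension.

\section{Odd Supervariables}

In this section, we specialize to real operators in odd supervariables, as in [X1]. The parity restriction turns out to exclude most of the list (1.5).
\psp

{\bf Lemma 5.1}. {\it Let $T$ be a member of (1.5). Then $(Da)_{(0)}\neq 0$ for some odd $a\in T$. The same holds for some even $a\in T$, unless $T$ is $K_1$, $\Vir[\theta]$, or $(\Cur\fs)[\theta]$ with $\fs$ a Lie algebra.}
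\psp

{\it Proof.} For $T=S[\theta]$ we have $D(\theta b)=b$. So it suffices to find, in each nonzero parity component of $S$, an element $b$ with $b_{(0)}\neq 0$. This is clear for $\Cur\fs$. In the cases (3.3), the element $L$ of Lemma 4.1 serves in the even component. In the odd component, divide a nonzero element by the highest possible power of $\ptl$ in $W_N$. The result $b$ still lies in $S$ (note that $K_4'$ and $K_4$ have the same odd part). It satisfies $b(0)\neq 0$, and hence $b_{(0)}\neq 0$. The odd component of $S$ is zero only for $\Vir$ and for the currents of a Lie algebra.

For the other members, $(Da)_{(0)}=\ad[P,a(0)]$. In $W_N$, $S_N$ and $S_N^\sharp$, take $a=\ptl_1$ and $a=\xi_2\ptl_1$. The commutators are $\ptl_t$ and $-\xi_2\ptl_t$. In $K_N$, $K_4'$ and $CK_6$, take the standard generators with $a(0)=P$ and, if $N\geq 2$, with $a(0)=\xi_1\ptl_2-\xi_2\ptl_1$. The commutators are $2\ptl_t$ and $\ptl_2+\xi_2\ptl_t$. $\qquad\Box$
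\psp

{\bf Theorem 5.2}. {\it Let $H$ be a real affine Hamiltonian superoperator of any order in finitely many odd supervariables, and let $\cR$ be the $D$-algebra of its linear part.}

(a) {\it If $H$ has type 0, then $\cR$ is solvable.}

(b) {\it If $H$ has type 1, then every $D$-simple subquotient of $\cR$ is the $D$-algebra of one of the operators (1.6)--(1.8).}

(c) {\it $H$ is simple if and only if it is equivalent to one of the operators (1.6)--(1.8), all of which are Hamiltonian of type 1.}
\psp

{\it Proof.} The generators $\Phi_\al$ have parity $\iota$ in $\cR$. So every element $a$ of parity $\iota+1$ has the form $Db$, and $Da=\ptl b$. Hence
$$(Da)_{(0)}=0\qquad\mbox{for all $a$ of parity }\iota+1.\eqno(5.1)$$
This property passes to subquotients and to complexifications.

(a) We may work over $\C$. Let $A$ be a term of the derived series such that $A_1=[A,A]$ has the same rank as $A$. For $a\in A$ there is a polynomial $p\neq 0$ with $p(\ptl)a\in A_1$. The coefficients of $[a_\lmd b]$ and those of $p(-\lmd)[a_\lmd b]$ span the same space. Therefore $[A_1,A_1]=[A,A_1]=A_1$. If $A_1\neq 0$, its quotient by a maximal $D$-stable ideal is $D$-simple. This contradicts (5.1) and Lemma 5.1.

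(b) Let $T$ be a $D$-simple subquotient, and let $\cN$ be a maximal $D$-stable ideal of $T_\C$. The ideals $\cN\cap\bar\cN$ and $\cN+\bar\cN$ are defined over $\R$. So either $\cN=0$ or $T_\C=\cN\oplus\bar\cN$. Thus $T$ is a real form of a member of (1.5), or such a member regarded over $\R$. By (5.1) and Lemma 5.1, the member is $(\Cur\fs)[\theta]$ with $\fs$ a Lie algebra, $\Vir[\theta]$ or $K_1$.

Each of the last two has a unique $\C[D]$-generator $\Phi$ satisfying, respectively,
$$[\Phi_\lmd\Phi]=0,\;\;[\Phi'{}_\lmd\Phi]=(\ptl+2\lmd)\Phi;\qquad [\Phi_\lmd\Phi]=\Phi',\;\;[\Phi'{}_\lmd\Phi]=(2\ptl+3\lmd)\Phi.$$
Every real structure fixes $\Phi$. By (2.3) we obtain the linear parts of (1.7) and (1.8).

A real structure on $(\Cur\fs)[\theta]$ is determined by its restriction to the even part $\Cur\fs$. Write this restriction as $a\mapsto\sigma(\ptl)a$ for $a\in\fs$. Then $\sigma(x+y)[a,b]=[\sigma(x)a,\sigma(y)b]$. Putting $y=0$ shows that $\sigma(x)\sigma(0)^{-1}$ has coefficients in the centroid of $\fs$. It is thus an invertible scalar polynomial, hence constant. So the real structure comes from $\fs$, and we obtain the linear part of (1.6).

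(c) By (a) and (b), only the constant terms remain to be found. There are no translations, since all supervariables are odd. By Theorem 4.3, the spaces of constant terms in the three complex cases have dimensions $1,0,1$. When $\cR_\C$ has two summands these numbers double, because a cocycle vanishes between commuting perfect ideals. The terms displayed in (1.6) and (1.8) are admissible, by Theorem 4.3 and [X1, Theorem 3.1] respectively. They form real spaces of exactly these dimensions. $\qquad\Box$

\section{NX-Bialgebras and Fermionic Novikov Algebras}

In this section, we study the algebras of [X1, Theorems 3.1 and 4.1] in arbitrary dimension. The arguments do not use the preceding sections.

Let $V$ be an NX-bialgebra. We write $xy$ for $x\times y$, and put
$$M_xy=xy,\qquad L_xy=x\circ y,\qquad R_xy=y\circ x,\qquad r_x=\tfrac12R_x,\qquad \be_{x,y}=r_{xy}.$$
Let $E$ be the unital algebra generated by the $R_x$. By (1.1) and (1.2), $E$ is commutative and the product $xy$ is $E$-bilinear. Identity (1.3) reads
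$$R_{xy}=R_xM_y+R_yM_x-M_xM_y-M_yM_x.\eqno(6.1)$$
Solving the three cyclic permutations of (1.3) for $x(yz)$, we get
$$x(yz)=2r_x(yz)+\be_{y,z}x-\be_{x,z}y-\be_{x,y}z.\eqno(6.2)$$
The difference of two instances of (6.2) is the identity (1.15) of [X1].

Let $J$ be the ideal of $(V,\times)$ generated by the associators
$$A(x,y,z)=x(yz)-y(xz).$$

{\bf Lemma 6.1}. {\it If $\circ$ is associative, then $J\circ J=J\times J=0$.}
\psp

{\it Proof.} The hypothesis means that $x\mapsto r_x$ is $E$-linear. Applying this map to (6.2) gives
$$r_{x(yz)}=3r_x\be_{y,z}-r_y\be_{x,z}-r_z\be_{x,y}.\eqno(6.3)$$
We expand $x(y^2z)$ in two ways, applying (6.2) first to the outer product or first to $zy^2$. With (6.3), the comparison yields
$$\begin{array}{rcl}\be_{y,y}\,xz+\be_{x,z}\,y^2-2\be_{y,z}\,xy&=&(r_z\be_{y,y}-2r_y\be_{y,z})x-(r_x\be_{y,y}-2r_y\be_{x,y})z\\[1mm]&&+\,4(r_z\be_{x,y}-r_x\be_{y,z})y.\end{array}\eqno(6.4)$$

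Consider the six expressions $\be_{a,b}\,cd$ in four variables $x,y,z,w$. Let $p_1,p_2,p_3$ be those with $x\in\{c,d\}$, and let $\bar p_i$ be obtained from $p_i$ by exchanging the two pairs. Modulo terms $r_a\be_{b,c}\,d$, the polarizations of (6.4) give
$$p_i+\bar p_i\equiv p_j+p_k\equiv\bar p_j+\bar p_k\qquad\mbox{for }\{i,j,k\}=\{1,2,3\}.$$
So all six are congruent. In other words,
$$\be_{a,b}\,cd\;\mbox{ is symmetric in $a,b,c,d$ modulo terms of the form }r_a\be_{b,c}\,d.\eqno(6.5)$$

Applying $r$ to (6.4), we find
$$2(\be_{y,y}\be_{x,z}-\be_{x,y}\be_{y,z})=6r_y(r_z\be_{x,y}-r_x\be_{y,z}).$$
The left side is symmetric in $x,z$ and the right side is skew, so both vanish. Polarizing as above, we obtain
$$\be_{a,b}\be_{c,d}=\be_{a,c}\be_{b,d},\qquad r_ar_b\be_{c,d}=r_cr_d\be_{a,b}.\eqno(6.6)$$
Hence $r_er_ar_b\be_{c,d}$ is symmetric in $e,a,b$ and in $e,c,d$, and so in all five arguments. Replacing $a$ by $ae$ in the second equation of (6.6) and using (6.3) gives $r_b\be_{a,e}\be_{c,d}=r_br_cr_d\be_{a,e}$. Call a multilinear monomial in the symbols $r$ and $\be$ a {\it $\be$-monomial} if it contains at least one $\be$. We have shown:
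$$\mbox{a $\be$-monomial with at least five arguments is symmetric in them.}\eqno(6.7)$$

Fix $n\geq 6$. Among the multilinear maps $V^n\to V$, let $U_1$ be the span of the expressions $\gm x_i$ and $U_2$ the span of the expressions $\gm(x_ix_j)$, where $\gm$ is a $\be$-monomial in the remaining variables. Both spaces are stable under permutations of the variables. By (6.7), each generator of $U_1$ is symmetric in all variables but one. By (6.5)--(6.7), each generator of $U_2$ is symmetric in all variables modulo $U_1$. Therefore the idempotent
$$\pi=\tfrac14(1-(12))(1-(34))$$
of the group algebra of the symmetric group kills $U_1$ and maps $U_2$ into $U_1$. So it kills $U_1+U_2$.

By (6.2), (6.3) and induction, a multilinear $\times$-monomial of degree at least 2 is a combination of terms $\gm x_i$ with $\gm$ a $\be$-monomial and terms $\gm(x_ix_j)$ with $\gm$ any monomial. By (6.2) and (6.3) again, either product of two such $\times$-monomials, of total degree $n$, lies in $U_1+U_2$.

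Now $J$ is spanned by the values of the expressions $M_{u_1}\cdots M_{u_k}A(x,y,z)$, which are skew in $x,y$. Either product of two of them is skew in two disjoint pairs of variables. With a suitable numbering it is thus fixed by $\pi$. Hence it is zero. $\qquad\Box$
\psp

Recall from [X3] that a {\it Novikov-Poisson algebra} is a Novikov algebra with a commutative associative product such that (1.2) holds and $(x\circ y)z-x\circ(yz)$ is symmetric in $x,y$.
\psp

{\bf Theorem 6.2}. {\it In any NX-bialgebra $V$, the space $J$ is an ideal for both products. Every product of three elements of $J$, in any combination of the two operations, is zero. The quotient $V/J$ is a Novikov-Poisson algebra in which}
$$x\circ(yz)=(x\circ y)z+y(x\circ z)-2xyz.\eqno(6.8)$$

{\it Proof.} The operators $R_x$ and $M_x$ preserve $J$, so they act on $V/J$. There $M_{xy}=M_xM_y$, and (6.1) gives
$$R_{x(yz)}=R_xM_yM_z+R_yM_xM_z+R_zM_xM_y-4M_xM_yM_z,$$
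which is symmetric in $x,y,z$. Thus $R_c$ vanishes on $V/J$ for every associator $c$, and by (6.1) for every $c\in J$. So $J$ is an ideal for $\circ$. In $V/J$, identity (1.3) becomes (6.8). Hence $(x\circ y)z-x\circ(yz)=2xyz-(xy)\circ z$, which is symmetric in $x,y$.

Next put
$$\sigma_{w,u}=R_{w\circ u}-R_uR_w=[L_w,R_u],$$
where the second equality is (1.1). Let $\Sigma$ be the ideal of $E$ generated by these elements. For $\gm\in E$, induction gives
$$[L_w,\gm]\in\Sigma,\qquad R_{\gm w}-\gm R_w\in\Sigma.\eqno(6.9)$$
So $\Sigma V$ is an ideal for both products, and $\circ$ is associative on $V/\Sigma V$. By Lemma 6.1,
$$J\circ J+J\times J\subset\Sigma V.\eqno(6.10)$$

By (1.1) we have $\sigma_{w,u}x=\sigma_{x,u}w$. Since $A$ is $E$-trilinear, $\sigma_{w,u}A(x,y,z)$ is symmetric in $w,x$ and in $w,y$, and hence in $x,y$. It is also skew in $x,y$, so it vanishes. Thus $\Sigma J=0$. Consequently
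$$(\Sigma V)\times J=\Sigma(V\times J)=0,\qquad (\Sigma V)\circ J=\Sigma(V\circ J)=0.$$
By (6.9), $J\circ(\Sigma V)\subset\Sigma J=0$ as well. With (6.10), this proves the statement on triple products. $\qquad\Box$
\psp

{\bf Example}. The ideal $J$ can be nonzero. Let $V=\F e\oplus\F a$, with nonzero products
$$e\circ e=e,\qquad a\circ e=a,\qquad e\times a=a\times e=a.$$
For $x=se+ta$ we have $R_x=s$, $R_{x^2}=0$ and $M_x^2=sM_x$. So (1.1), (1.2) and (6.1) hold. But $e(ea)=a$ and $(ee)a=0$.
\psp

We call an NX-bialgebra {\it simple} if its products are not both zero and it has no nonzero proper ideal for both of them. The link between Novikov-Poisson algebras and differentiably simple algebras used in the next proof goes back to [X3] and [ZT].
\psp

{\bf Corollary 6.3}. {\it The simple NX-bialgebras are the simple Novikov algebras with $\times=0$ and the algebras
$$x\times y=xy,\qquad x\circ y=x\delta(y)+2xy,$$
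where $V$ is a unital commutative associative algebra and $\delta$ is a derivation that leaves no nonzero proper ideal stable.}
\psp

{\it Proof.} Let $V$ be simple with $\times\neq 0$. By Theorem 6.2, $J\neq V$, so $J=0$. By (1.2) and (6.8), both $V\times V$ and the annihilator of $(V,\times)$ are ideals for both products. So the former is $V$ and the latter is zero.

By (6.1), $R_{xy}$ is the operator of multiplication by $x\circ y+y\circ x-2xy$. Hence every $R_y$ is multiplication by a unique element, which we write as $\delta(y)+2y$. Now (6.8) says that $\delta$ is a derivation. A $\delta$-stable ideal of $(V,\times)$ is an ideal for both products, so $(V,\times)$ is differentiably simple. By Posner's theorem [P], a commutative associative differentiably simple ring has an identity element.

Conversely, the displayed products satisfy (1.1)--(1.3), and an ideal for both of them is stable under $\delta=L_1-2$. $\qquad\Box$
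\psp

Finite-dimensional fermionic Novikov algebras with a nondegenerate invariant form were studied in [CD]. The next result needs neither assumption.
\psp

{\bf Theorem 6.4}. {\it In a fermionic Novikov algebra, every product of five right multiplications is zero. In particular, there is no simple fermionic Novikov algebra of any dimension.}
\psp

{\it Proof.} The operators $R_x$ now anticommute, and the defining identities give
$$L_{y\circ w}=-R_wL_y,\qquad [L_y,R_z]=R_{y\circ z}-R_zR_y.$$
Computing $[L_{y\circ w},R_z]$ from each of these, we obtain
$$R_wR_z(2L_y-R_y)=-R_{(y\circ w)\circ z}+R_zR_{y\circ w}-R_wR_{y\circ z}.\eqno(6.11)$$
The commutator of (6.11) with $R_a$ gives
$$R_wR_zR_{y\circ a}=-R_{(y\circ w)\circ z}R_a.$$
Here the left side anticommutes with $R_b$, and the right side commutes with it. So
$$R_wR_zR_{y\circ a}R_b=0,\qquad R_{(y\circ w)\circ z}R_aR_b=0.$$
Therefore $R_aR_b$ annihilates the right side of (6.11). For $\gm=R_aR_bR_wR_z$, this says that $2\gm(y\circ x)=\gm(x\circ y)$ for all $x,y$. Exchanging $x$ and $y$ gives $3\gm(x\circ y)=0$, that is, $\gm R_y=0$. A simple algebra would satisfy $V\circ V=V$, which is now impossible. $\qquad\Box$
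\psp

{\bf Remark 6.5}. (a) We have not classified the solvable operators. By (1.6), that problem contains the classification of all solvable Lie algebras. We have listed the real forms of (1.5) only for odd supervariables.

(b) We do not know whether the ideal $J$ of Theorem 6.2 always has square zero, as it does in Lemma 6.1.

\vspace{0.5cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[BN]}] A. A. Balinskii and S. P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, {\it Soviet Math. Dokl.} {\bf 32} (1985), 228-231.

\item[{[B]}] R. E. Block, Determination of the differentiably simple rings with a minimal ideal, {\it Ann. of Math.} {\bf 90} (1969), 433-459.

\item[{[CaK]}] N. Cantarini and V. G. Kac, Infinite-dimensional primitive linearly compact Lie superalgebras, {\it Adv. Math.} {\bf 207} (2006), 328-419.

\item[{[CS]}] S. Carpentier and U. R. Suh, Supersymmetric bi-Hamiltonian systems, arXiv:1911.11843.

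\item[{[CD]}] Z. Chen and M. Ding, Fermionic Novikov algebras admitting invariant non-degenerate symmetric bilinear forms are Novikov algebras, arXiv:1505.00967.

\item[{[ChK]}] S.-J. Cheng and V. G. Kac, A new $N=6$ superconformal algebra, {\it Comm. Math. Phys.} {\bf 186} (1997), 219-231.

\item[{[DK]}] A. D'Andrea and V. G. Kac, Structure theory of finite conformal algebras, {\it Selecta Math. (N.S.)} {\bf 4} (1998), 377-418.

\item[{[FK]}] D. Fattori and V. G. Kac, Classification of finite simple Lie conformal superalgebras, {\it J. Algebra} {\bf 258} (2002), 23-59.

\item[{[FKR]}] D. Fattori, V. G. Kac and A. Retakh, Structure theory of finite Lie conformal superalgebras, arXiv:math/0402211.

\item[{[GD]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, {\it Funct. Anal. Appl.} {\bf 13} (1979), 248-262.

\item[{[GLS]}] P. Grozman, D. Leites and I. Shchepochkina, Lie superalgebras of string theories, {\it Acta Math. Vietnam.} {\bf 26} (2001), 27-63.

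\item[{[HK]}] R. Heluani and V. G. Kac, Supersymmetric vertex algebras, {\it Comm. Math. Phys.} {\bf 271} (2007), 103-178.

\item[{[K]}] V. G. Kac, Classification of infinite-dimensional simple linearly compact Lie superalgebras, {\it Adv. Math.} {\bf 139} (1998), 1-55.

\item[{[P]}] E. C. Posner, Differentiably simple rings, {\it Proc. Amer. Math. Soc.} {\bf 11} (1960), 337-343.

\item[{[Sh]}] V. N. Shander, Vector fields and differential equations on supermanifolds, {\it Funct. Anal. Appl.} {\bf 14} (1980), 160-162.

\item[{[SY]}] U. R. Suh and S. Yoon, Supersymmetric extension of universal enveloping vertex algebras, arXiv:2308.00693.

\item[{[X1]}] X. Xu, Variational calculus of supervariables and related algebraic structures, {\it J. Algebra} {\bf 223} (2000), 396-437; arXiv:math/9911191.

\item[{[X2]}] X. Xu, Equivalence of conformal superalgebras to Hamiltonian superoperators, {\it Algebra Colloq.} {\bf 8} (2001), 63-92.

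\item[{[X3]}] X. Xu, Novikov-Poisson algebras, {\it J. Algebra} {\bf 190} (1997), 253-279.

\item[{[Z]}] E. I. Zel'manov, On a class of local translation invariant Lie algebras, {\it Soviet Math. Dokl.} {\bf 35} (1987), 216-218.

\item[{[ZT]}] V. N. Zhelyabin and A. S. Tikhov, Novikov-Poisson algebras and associative commutative derivation algebras, {\it Algebra and Logic} {\bf 47} (2008), 107-117.

\end{description}
\end{document}
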